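\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\uu}{\mathfrak u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\KL}{KL}

\title{Minimax Estimation of (Near-) Low-Rank Drift Matrices in Non-Ergodic Ornstein-Uhlenbeck Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional Ornstein-Uhlenbeck process is observed on $[0,T]$, and its drift matrix has rank $r$ and bounded norm. Marushkevych, Pina and Podolskij showed that their Weighted Nuclear Elastic Net Estimator has squared Frobenius error of order $rd\log(T)/T$ if the drift is symmetric and positive semidefinite with a spectral gap. We prove that it attains the rate $rd/T$ for every non-explosive drift, with constants that do not depend on the Jordan structure, the eigenvectors or a gap. This rate is minimax optimal, and uniform consistency is impossible once explosive drifts are admitted.

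For near low-rank drifts satisfying a resolvent bound, we find the minimax rate for every profile of singular values. In the symmetric model we show that the minimax rate is $r^2/T+rd^2/T^2$, which can be much smaller than $rd/T$. The main tool is a self-normalized inequality without a log-determinant, derived from Gaussian hypercontractivity.
\end{abstract}

\tableofcontents

\section{Introduction}

The Ornstein-Uhlenbeck (OU) process
\begin{equation}\label{eq:ou}
dX_t=-A_0X_t\,dt+dW_t,\qquad X_0=0,
\end{equation}
is the continuous-time form of a first-order vector autoregression. Here $W$ is a standard Brownian motion in $\R^d$, and the matrix $A_0$ is to be estimated from one path on $[0,T]$. In fixed dimension the behaviour of the maximum likelihood estimator (MLE) depends on whether the eigenvalues of $A_0$ have positive, zero or negative real part \citep{BL}. We call $A_0$ \emph{non-explosive} if none has negative real part.

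In high dimension, the theory is well developed for ergodic processes with sparse drift \citep{GM,CMP,DS}. Low-rank structure is well understood in regression \citep{NW,BSW}, and \citet{Pal} considers low-rank-plus-sparse drifts. A drift of exactly low rank corresponds to cointegration \citep{Joh}. It has zero eigenvalues, so the process is not ergodic.

The closest work is \citet{MPP}, hereafter MPP. They introduce the Weighted Nuclear Elastic Net Estimator (WNEE) and prove an oracle inequality for it. For diagonalizable drifts with real nonnegative spectrum and well-conditioned eigenvectors, its stochastic term is of order $rd\log(T)/T$. The passage to the Frobenius norm needs a curvature assumption, which they verify for symmetric drifts whose nonzero eigenvalues are bounded away from zero and infinity. They give no lower bound.

The logarithm comes from the log-determinant in the method of mixtures \citep{DKL}, and the same obstacle appears in discrete time. The bounds of \citet{SMTJR} for marginally stable systems contain $\log T$, the condition number of a Jordan basis and the sum of the squared block sizes; see also \citet{SR}. The sharp single-trajectory bounds of \citet{JP} and \citet{ZT} require strict stability. \citet{HD} obtain uniform approximations near unit roots in fixed dimension. We know of no bound of optimal order that is uniform over all non-explosive matrices.

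This article gives such a bound for \eqref{eq:ou}. First, we show that the curvature assumption holds for every bounded drift once $T\gtrsim d$. Second, we prove that the WNEE attains the minimax rate $rd/T$ over all non-explosive drifts of rank $r$ and bounded norm. Third, for near low-rank drifts in a class containing that of MPP, we obtain the optimal bound $\sum_j\sigma_j(A_0)\{\sigma_j(A_0)\wedge d/T\}$. Finally, we determine the minimax rate in their symmetric model.

The proofs mix the likelihood over a Gaussian law with the random covariance $(TC_T)^{-1}$, where $C_T$ is the empirical covariance. The martingale argument does not permit this choice. Hypercontractivity shows that it costs only a constant factor per parameter. What remains is a deterministic quantity, which we bound with two classical identities from control theory: the return-difference identity \citep{Kal} and Bode's integral \citep{FL}.

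Section~\ref{sec:model} sets out the model and the estimators. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:sym} treats the symmetric model.

\section{Model, Assumptions and Estimators}\label{sec:model}

\subsection{Notation}

We write $\|\cdot\|_F$, $\|\cdot\|_\op$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms, $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ for singular values, and $|A|:=(A^\top A)^{1/2}$. The map $\ST_\tau$ replaces each singular value $\sigma$ of a matrix by $(\sigma-\tau)_+$. The law of the path under the drift $A$ is $\Pp_A$. Until Section~\ref{sec:sym}, $c,C,C_0,C_1,\dots$ are positive universal constants, and $c,C$ may change from line to line. Throughout, $T>0$ is arbitrary, $x\ge1$ is a confidence parameter, and
\[
\gamma:=\frac{d+x}{T}.
\]
The minimax rate over a class $\mathcal A$ is
\[
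\mathfrak R(\mathcal A):=\inf\Big\{\rho:\ \sup_{A\in\mathcal A}\Pp_A\big(\|\widehat A-A\|_F^2>\rho\big)\le\tfrac14\ \text{ for some estimator }\widehat A\Big\}.
\]

\subsection{Likelihood and estimators}

As in MPP, put
\[
C_T:=\frac1T\int_0^TX_tX_t^\top dt,\qquad
\varepsilon_T:=\frac1T\int_0^TdW_tX_t^\top,\qquad
Z_T:=-\frac1T\int_0^TdX_tX_t^\top=A_0C_T-\varepsilon_T.
\]
Every nonzero linear functional of $X$ has positive quadratic variation, so $C_T$ is almost surely invertible. The normalized negative log-likelihood is $\mathcal L_T(A)=\frac12\|AC_T^{1/2}\|_F^2-\langle A,Z_T\rangle_F$, and the MLE is $\widehat A_{\rm ML}=Z_TC_T^{-1}$. The self-normalized score is
\[
G_T:=\sqrt T\,\varepsilon_TC_T^{-1/2}.
\]
For $\lambda>0$, $\eta\ge0$ and $B:=(C_T+\eta I)^{1/2}$, the WNEE is
\begin{equation}\label{eq:wnee}
\widehat A_{\lambda,\eta}:=\operatorname*{argmin}_A\Big\{\mathcal L_T(A)+\frac\eta2\|A\|_F^2+\lambda\|AB\|_*\Big\}=\ST_\lambda(Z_TB^{-1})B^{-1}.
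\end{equation}

\subsection{Spectral framework}

If $A$ has eigenvalues $z_1,\dots,z_d$, its total instability is
\[
\uu(A):=\sum_{j=1}^d(-\operatorname{Re}z_j)_+.
\]
Thus $A$ is non-explosive exactly when $\uu(A)=0$. The following condition is used only for near low-rank drifts.

\begin{assumption}\label{ass:res}
The matrix $A_0$ is non-explosive, and for some $\kappa\ge1$ we have $\|\omega(i\omega I+A_0)^{-1}\|_\op\le\kappa$ for all real $\omega\ne0$.
\end{assumption}

Assumption 2.2 of MPP requires $A_0=P\Lambda P^{-1}$ with $\Lambda$ diagonal, nonnegative and bounded, and $\|P\|_\op\|P^{-1}\|_\op\le\overline\kappa$. It implies Assumption~\ref{ass:res} with $\kappa=\overline\kappa$.

\section{Main Results: Non-Asymptotic Upper and Lower Bounds}\label{sec:main}

We begin with the curvature and the score.

\begin{proposition}\label{prop:curv}
For every $A_0\in\R^{d\times d}$, with probability at least $1-e^{-x}$,
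\[
C_T^{-1}\preceq C\big(|A_0|+\gamma I\big).
\]
\end{proposition}

Hence the curvature condition of MPP (their Assumption 2.3) holds with $c_0=c/(\|A_0\|_\op+\gamma)$ for every drift.

\begin{proposition}\label{prop:score}
Each of the following holds with probability at least $1-2e^{-x}$.
\begin{enumerate}
\item[(i)] If $\rank A_0\le r$, then for all $s=1,\dots,d$,
\[
\sum_{j\le s}\sigma_j^2(G_T)\le C\big\{(r+s)(d+x)+T\uu(A_0)\big\}.
\]
\item[(ii)] Under Assumption~\ref{ass:res}, $\|G_T\|_\op^2\le C\log(e\kappa)(d+x)$.
\end{enumerate}
\end{proposition}

The likelihood ratio statistic $2\log\sup_A d\Pp_A/d\Pp_{A_0}$ equals $\|G_T\|_F^2$. By (i), it is of order at most $d^2$, the number of parameters, uniformly over all horizons and all non-explosive drifts. By (ii), the score event $\{2\|\varepsilon_TB^{-1}\|_\op\le\lambda\}$ of MPP holds with $\lambda^2=C\log(e\kappa)\gamma$. This removes the factor $\log T$ from their Proposition 3.2 and from their general oracle inequality.

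The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\rank A_0\le r$ and $\|A_0\|_\op\le L$. Let $\eta\ge0$ and $\lambda^2\ge C_0\gamma$. With probability at least $1-3e^{-x}$,
\begin{align}
\|(\widehat A_{\lambda,\eta}-A_0)B\|_F^2&\le C\big\{r\lambda^2+\uu(A_0)+\eta^2\|A_0B^{-1}\|_F^2\big\},\label{eq:weighted}\\
\|\widehat A_{\lambda,\eta}-A_0\|_F^2&\le C(L+\gamma)\big\{r\lambda^2+\uu(A_0)+\eta^2(L+\gamma)L^2r\big\}.\label{eq:frob}
\end{align}
In particular, if $A_0$ is non-explosive, $\lambda^2=C_0\gamma$, $\eta=0$ and $LT\ge d+x$, then
\[
\|\widehat A_{\lambda,\eta}-A_0\|_F^2\le CL\,\frac{r(d+x)}{T}.
\]
\end{theorem}

This tuning uses no information about $A_0$. The ridge level $\eta=\beta/T$ of MPP adds only a term of order $r/T^2$. At their confidence level $1-T^{-q}$, the rate is $r(d+\log T)/T$ in place of $rd\log(T)/T$. The theorem covers Jordan blocks of any size, imaginary eigenvalues and eigenvalues arbitrarily close to zero. It also keeps the rate for mildly explosive drifts with $\uu(A_0)\lesssim rd/T$.

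For near low-rank drifts, the approximation error in MPP is weighted by the random matrix $B$, whose norm can grow with $T$. Thresholding the MLE gives a bound in terms of $A_0$ alone.

\begin{theorem}\label{thm:near}
Under Assumption~\ref{ass:res}, let $\widetilde A:=\ST_\tau(\widehat A_{\rm ML})$ with $\tau=C_0\gamma\sqrt{\log(e\kappa)}$. With probability at least $1-3e^{-x}$,
\[
\|\widetilde A-A_0\|_F^2\le C\log(e\kappa)\sum_{j=1}^d\sigma_j(A_0)\big(\sigma_j(A_0)\wedge\gamma\big).
\]
\end{theorem}

The sum is at most $\min_r\{r\gamma\|A_0\|_\op+\sum_{j>r}\sigma_j^2(A_0)\}$, which is the usual form of an oracle bound. It is also at most $\gamma\|A_0\|_*$, whereas the rate over nuclear-norm balls in isotropic regression is $\sqrt\gamma\|A_0\|_*$. The gain arises because directions with weak drift carry more energy.

Both theorems are optimal. For $b_1\ge\dots\ge b_d\ge0$, let $\mathcal A(b)$ be the set of matrices $A=P\Lambda P^{-1}$ with $\Lambda$ diagonal and nonnegative, $\|P\|_\op\|P^{-1}\|_\op\le3$, and $\sigma_j(A)\le b_j$ for all $j$.

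\begin{theorem}\label{thm:lower}
For $d\ge2$ and every estimator $\widehat A$,
\[
\sup_{A\in\mathcal A(b)}\Pp_A\Big(\|\widehat A-A\|_F^2\ge c\sum_{j=1}^db_j\big(b_j\wedge\tfrac dT\big)\Big)\ge\frac12.
\]
\end{theorem}

\begin{corollary}\label{cor:minimax}
For all $d\ge2$, $1\le r\le d$ and $L,T>0$, up to universal constants,
\begin{gather*}
\mathfrak R\big(\{A:\ \uu(A)=0,\ \rank A\le r,\ \|A\|_\op\le L\}\big)\asymp rL\big(L\wedge\tfrac dT\big),\\
\mathfrak R(\mathcal A(b))\asymp\sum_jb_j\big(b_j\wedge\tfrac dT\big).
\end{gather*}
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:near} with $x=3$. For the first class, use the estimator $0$ when $LT<d$. The lower bounds follow from Theorem~\ref{thm:lower}, for the first class with $b_j=L\mathbf 1_{j\le r}$.
\end{proof}

Two natural strengthenings are false.

\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item[(i)] Let $d=2$ and $a,T>0$. For every estimator there is a symmetric $A$ with $\|A\|_\op=a$ and $\Pp_A(\|\widehat A-A\|_F\ge a)\ge1/35$.
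\item[(ii)] For every even $d$ and $T>0$ there is a nilpotent $A_0$ with $\Pp_{A_0}(\|G_T\|_\op^2\ge cd^2)\ge c$.
\end{enumerate}
\end{proposition}

Least squares is known to be inconsistent under repeated explosive roots \citep{Nie,PM}. Part (i) shows that no estimator is uniformly consistent, so the term $\uu(A_0)$ cannot be dropped from Theorem~\ref{thm:main}. Part (ii) shows that the score event can fail at the optimal level for non-explosive drifts. This is why the proof of Theorem~\ref{thm:main} uses sums of singular values.

\begin{remark}
We do not determine the minimax rate for near low-rank drifts without Assumption~\ref{ass:res}, or the exact dependence on $\uu(A_0)$ when it is positive. The universal constants are not optimized.
\end{remark}

\section{Auxiliary Results and Proofs}\label{sec:proofs}

Write $A=A_0$, $V=TC_T$, $M=T\varepsilon_T$ and $G=G_T=MV^{-1/2}$. For $\Theta\in\R^{s\times d}$ define
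\[
q(\Theta):=\int_0^T|\Theta X_t|^2dt=\tr(\Theta V\Theta^\top),\qquad
\mathcal I(\Theta):=-\log\E e^{-q(\Theta)/2},\qquad
H_\Theta(\omega):=\Theta(i\omega I+A)^{-1}.
\]
The function $H_\Theta$ is defined for all but finitely many real $\omega$. Let $\E_\Theta$ be the expectation under the tilted probability $e^{\mathcal I(\Theta)-q(\Theta)/2}\,d\Pp$. When $s=1$ we write $\theta$ for the row vector $\Theta$. Integrals in $\omega$ are over $\R$ unless stated otherwise.

\subsection{Mixtures with a random covariance}

We use Gaussian hypercontractivity \citep[Theorem 5.10]{Jan}: if $p$ is a polynomial of degree at most $k$ in jointly Gaussian variables, or an $L^2$-limit of such polynomials, then
\begin{equation}\label{eq:hyper}
\|p\|_4\le3^{k/2}\|p\|_2.
\end{equation}

\begin{lemma}\label{lem:mix}
Let $F(\Theta)\ge0$, $\Theta\in\R^{s\times d}$, be a jointly measurable function of $\Theta$ and $W$, with $\E_\Theta[F(\Theta)^2]\le1$ for every fixed $\Theta$. Let $\Xi$ be a standard Gaussian $s\times d$ matrix independent of $W$. Then
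\[
\E F(\Xi V^{-1/2})\le27^{sd}.
\]
\end{lemma}

\begin{proof}
Put $D:=(\det V)^{s/2}$. Since $q(\Theta)$ is a nonnegative quadratic form in $X$, the process $X$ remains Gaussian under the tilted law. Moreover, $p:=D^2$ is a polynomial of degree $2sd$ in $X$. Under the tilted law, H\"older's inequality gives $\|p\|_2\le\|p\|_{1/2}^{1/7}\|p\|_4^{6/7}$. With \eqref{eq:hyper} this yields $\|p\|_1\le\|p\|_2\le3^{6sd}\|p\|_{1/2}$, that is,
\[
(\E_\Theta D^2)^{1/2}\le27^{sd}\,\E_\Theta D.
\]
Given $W$, the matrix $\Xi V^{-1/2}$ has density $(2\pi)^{-sd/2}De^{-q(\Theta)/2}$. By Fubini's theorem and the Cauchy-Schwarz inequality,
\begin{align*}
\E F(\Xi V^{-1/2})&=(2\pi)^{-sd/2}\int e^{-\mathcal I(\Theta)}\E_\Theta[DF(\Theta)]\,d\Theta\\
&\le27^{sd}(2\pi)^{-sd/2}\int e^{-\mathcal I(\Theta)}\E_\Theta[D]\,d\Theta=27^{sd}.
\end{align*}
The last equality is the first one with $F\equiv1$.
\end{proof}

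\subsection{Proof of the curvature result}

The first step below compares the process with a periodic one, at the cost of a finite-rank perturbation. A similar device is used by \citet{OW}.

\begin{lemma}\label{lem:energy}
For every $A$ there is an event $\mathcal G$ of probability at least $1-e^{-x}$ on which, for all $s\ge1$, $n>0$ and $\Theta\in\R^{s\times d}$,
\begin{equation}\label{eq:energy}
T\int\big(\|H_\Theta(\omega)\|_F^2\wedge n\big)\,d\omega\le C_1\big\{q(\Theta)+n(d+x)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi(\theta):=\frac T{2\pi}\int(|H_\theta(\omega)|^2\wedge1)\,d\omega$.

\emph{Step 1: a fixed row.} For $f\in L^2([0,T];\mathbb C^d)$, let $y$ solve $y'=-Ay+f$ with $y(0)=0$, and set $Kf:=\theta y$. The eigenvalues $\nu_j$ of the covariance operator of $\theta X$ are the squared singular values of $K$.

Fix $\omega$ such that all the matrices $i\omega_kI+A$ are invertible, where $\omega_k:=\omega+2\pi k/T$, $k\in\mathbb Z$. Expand in the orthonormal basis $T^{-1/2}e^{i\omega_kt}$. If $y(T)=0$, integration by parts gives $\widehat y_k=(i\omega_kI+A)^{-1}\widehat f_k$. Thus $K$ agrees, on a subspace of codimension at most $d$, with an operator whose singular values are $|H_\theta(\omega_k)|$. Weyl's inequality for singular values gives
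\[
\sum_j(\nu_j\wedge1)\ge\sum_k\big(|H_\theta(\omega_k)|^2\wedge1\big)-d.
\]
Averaging over $\omega\in[0,2\pi/T]$ yields $\sum_j(\nu_j\wedge1)\ge\Psi(\theta)-d$. Since $(1+3\nu)/(1+\nu)\ge1+(\nu\wedge1)\ge e^{(\nu\wedge1)/2}$,
\[
\E_\theta e^{-q(\theta)}=\prod_j\Big(\frac{1+\nu_j}{1+3\nu_j}\Big)^{1/2}\le e^{-(\Psi(\theta)-d)/4}.
\]

\emph{Step 2: all rows.} By Step 1, Lemma~\ref{lem:mix} applies to $F(\theta)=\exp\{(\Psi(\theta)-d)/8-q(\theta)/2\}$. By Markov's inequality, the event
\[
\mathcal G:=\Big\{(2\pi)^{-d/2}(\det V)^{1/2}\int e^{\Psi(\theta)/8-q(\theta)}\,d\theta\le27^de^{d/8+x}\Big\}
\]
has probability at least $1-e^{-x}$.

Fix the path and any $\theta_0$, and let $\zeta\sim N(0,(2V)^{-1})$. The quantity bounded in $\mathcal G$ equals
\[
2^{-d/2}\,\E_\zeta\exp\big\{\Psi(\theta_0+\zeta)/8-q(\theta_0)-2\theta_0V\zeta^\top\big\}.
\]
In any normed space $\max(|u+v|,|u-v|)\ge|u|$, so $\Psi(\theta_0+\zeta)+\Psi(\theta_0-\zeta)\ge\Psi(\theta_0)$. By symmetry of $\zeta$ and Jensen's inequality, the last display is at least $2^{-d/2}\exp\{\Psi(\theta_0)/16-q(\theta_0)\}$. Hence, on $\mathcal G$,
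\begin{equation}\label{eq:row}
\Psi(\theta)\le16\{q(\theta)+4d+x\}\qquad\text{for all }\theta.
\end{equation}

\emph{Step 3: matrices.} Apply \eqref{eq:row} to $\theta=g^\top\Theta/\sqrt n$ and average over $g\sim N(0,I_s)$. We have $\E_gq(\theta)=q(\Theta)/n$. For each $\omega$, the variable $Y=|H_\theta(\omega)|^2$ is a nonnegative quadratic form in $g$ with mean $\|H_\Theta(\omega)\|_F^2/n$. The Paley-Zygmund inequality gives $\Pp_g(Y\ge\E_gY/2)\ge1/12$, so $\E_g(Y\wedge1)\ge(\E_gY\wedge1)/24$. This proves \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curv}]
Work on $\mathcal G$. Put $\Omega:=2C_1\gamma$, and scale $\theta\neq0$ so that $\theta(|A|+\Omega I)^{-1}\theta^\top=\Omega$. Since $(i\omega I+A)^*(i\omega I+A)\preceq2(\omega^2I+|A|^2)$,
\[
|H_\theta(\omega)|^2\ge f(\omega):=\tfrac12\theta(\omega^2I+|A|^2)^{-1}\theta^\top.
\]
For $|\omega|\ge\Omega$ and $\sigma\ge0$ we have $2(\omega^2+\sigma^2)\ge\Omega(\Omega+\sigma)$, so $f(\omega)\le1$. Also
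\[
\int_{|\omega|\ge\Omega}f(\omega)\,d\omega\ge\int_\Omega^\infty\theta(\omega I+|A|)^{-2}\theta^\top d\omega=\Omega.
\]
Now \eqref{eq:energy} with $s=n=1$ gives $T\Omega\le C_1q(\theta)+T\Omega/2$. Therefore $\theta C_T\theta^\top\ge(2C_1)^{-1}\theta(|A|+\Omega I)^{-1}\theta^\top$. This inequality is homogeneous in $\theta$, and inverting it proves the claim.
\end{proof}

\subsection{A deterministic bound on the Laplace transform}

\begin{lemma}\label{lem:laplace}
Let $\Theta\in\R^{s\times d}$. Suppose that either
\begin{enumerate}
\item[(i)] $\rank A\le r$ and $n:=r+s$, or
\item[(ii)] Assumption~\ref{ass:res} holds, $s=1$ and $n:=\log(e\kappa)$.
\end{enumerate}
Then
\[
\mathcal I(\Theta)\le CT\int\big(\|H_\Theta(\omega)\|_F^2\wedge n\big)\,d\omega+T\uu(A).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the Riccati equation.} The pair $(-A,I)$ is controllable. Hence \citep{LR} there is a real symmetric $\Pi\succeq0$ with
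\begin{equation}\label{eq:are}
\Pi^2+A^\top\Pi+\Pi A=\Theta^\top\Theta.
\end{equation}
Girsanov's theorem and It\^o's formula for $X_t^\top\Pi X_t$ give
\[
\log\frac{d\Pp_{A+\Pi}}{d\Pp_A}=-\int_0^T\langle\Pi X_t,dW_t\rangle-\frac12\int_0^T|\Pi X_t|^2dt=\frac T2\tr\Pi-\frac12q(\Theta)-\frac12X_T^\top\Pi X_T.
\]
The density has mean one and $\Pi\succeq0$, so $\mathcal I(\Theta)\le\frac T2\tr\Pi$.

\emph{Step 2: the frequency domain.} By \eqref{eq:are},
\[
(i\omega I+A+\Pi)^*(i\omega I+A+\Pi)=(i\omega I+A)^*(i\omega I+A)+\Theta^\top\Theta.
\]
Let $z_j$ and $z_j'$ be the eigenvalues of $A$ and $A+\Pi$. Put $\alpha_j=|\operatorname{Re}z_j|$ and $\beta_j=\operatorname{Im}z_j$, and define $\alpha_j',\beta_j'$ likewise. Taking determinants,
\begin{equation}\label{eq:phi}
\phi(\omega):=\log\det\big(I+H_\Theta(\omega)^*H_\Theta(\omega)\big)=\sum_j\log\frac{(\omega+\beta_j')^2+\alpha_j'^2}{(\omega+\beta_j)^2+\alpha_j^2}.
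\end{equation}
We have $0\le\phi\le\|H_\Theta\|_F^2$, and $\phi$ is integrable. The $j$th summand has principal-value integral $2\pi(\alpha_j'-\alpha_j)$. Since $\tr(A+\Pi)\le\sum_j\alpha_j'$ and $\tr A=\sum_j\alpha_j-2\uu(A)$, Step 1 gives
\[
\mathcal I(\Theta)\le\frac T{4\pi}\int\phi+T\uu(A).
\]
It remains to show that $\int\phi\le C\int(\phi\wedge n)$. Let $E:=\{\phi>n\}$ have Lebesgue measure $\mu<\infty$. We may assume $\mu>0$. As $\int(\phi\wedge n)=\int_{E^c}\phi+n\mu$, it suffices to prove
\begin{equation}\label{eq:remez}
\int_E\phi\le\frac1\pi\int\phi+Cn\mu.
\end{equation}

\emph{Step 3: case (i).} If $Av=0$ and $\Theta v=0$, then \eqref{eq:are} gives $|\Pi v|^2=0$. So $A$ and $A+\Pi$ both have at least $d-n$ zero eigenvalues. After cancelling these, at most $n$ summands remain in \eqref{eq:phi}.

Let $\phi_\mu$ be the convolution of $\phi$ with the Poisson kernel $\mu/\{\pi(\omega^2+\mu^2)\}$. This operation adds $\mu$ to every $\alpha_j$ and $\alpha_j'$ in \eqref{eq:phi}. Hence
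\[
\phi(\omega)\le\phi_\mu(\omega)+\sum_j\log\frac{(\omega+\beta_j)^2+(\alpha_j+\mu)^2}{(\omega+\beta_j)^2+\alpha_j^2},
\]
with at most $n$ terms in the sum. Each term is nonnegative and has integral $2\pi\mu$. Since $\phi\ge0$, we also have $\phi_\mu\le(\pi\mu)^{-1}\int\phi$. Integration over $E$ gives \eqref{eq:remez}.

\emph{Step 4: case (ii).} Choose $\omega'\in[\mu,3\mu]\setminus E$. The resolvent identity reads
\[
H_\theta(\omega)=H_\theta(\omega')\big\{I+i(\omega'-\omega)(i\omega I+A)^{-1}\big\},
\]
and the last factor has norm at most $\kappa(2+3\mu/|\omega|)$. Therefore
\[
\phi(\omega)\le n+2\log\kappa+2\log(2+3\mu/|\omega|).
\]
The right-hand side decreases in $|\omega|$. Its integral over $E$ is thus at most its integral over $[-\mu/2,\mu/2]$, which is at most $Cn\mu$.
\end{proof}

\subsection{Self-normalized control of the score}

\begin{proof}[Proof of Proposition~\ref{prop:score}]
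Fix $s$, with $s=1$ in case (ii), and let $n$ be as in Lemma~\ref{lem:laplace}. By Lemmas~\ref{lem:energy} and~\ref{lem:laplace}, on $\mathcal G$ we have for all $\Theta\in\R^{s\times d}$
\[
\mathcal I(\Theta)\le C_2q(\Theta)+J,\qquad J:=C_2n(d+x)+T\uu(A).
\]
Fix $U\in\R^{d\times s}$ with orthonormal columns. For fixed $\Theta$, the variable
\[
m(\Theta):=\langle\Theta,U^\top M\rangle_F=\int_0^T\langle\Theta X_t,U^\top dW_t\rangle
\]
is the terminal value of a martingale with quadratic variation $q(\Theta)$. Put
\[
F(\Theta):=\mathbf 1_{\mathcal G}\exp\big\{m(\Theta)-(1+C_2/2)q(\Theta)-J/2\big\}.
\]
The exponential supermartingale inequality gives
\[
\E_\Theta[F(\Theta)^2]\le\E\big[\mathbf 1_{\mathcal G}\,e^{\mathcal I(\Theta)-C_2q(\Theta)-J}e^{2m(\Theta)-2q(\Theta)}\big]\le1.
\]
We have $m(\Xi V^{-1/2})=\langle\Xi,U^\top G\rangle_F$ and $q(\Xi V^{-1/2})=\|\Xi\|_F^2$. Apply Lemma~\ref{lem:mix} and compute the Gaussian integral over $\Xi$. With $C_3:=C_2+3$, this yields
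\begin{equation}\label{eq:mgf}
\E\Big[\mathbf 1_{\mathcal G}\exp\Big(\frac{\|U^\top G\|_F^2}{2C_3}\Big)\Big]\le\big(27\sqrt{C_3}\big)^{sd}e^{J/2}.
\end{equation}

Let $\|G\|_{(s)}^2:=\sum_{j\le s}\sigma_j^2(G)=\max_U\|U^\top G\|_F^2$. The set of matrices $U$ has a $\frac12$-net $\mathcal N$ in operator norm with at most $5^{sd}$ elements. A difference $U-U'$ has rank at most $s$, so $\|(U-U')^\top G\|_F\le\|U-U'\|_\op\|G\|_{(s)}$. Hence $\|G\|_{(s)}\le2\max_{U\in\mathcal N}\|U^\top G\|_F$. By \eqref{eq:mgf}, Markov's inequality and a union bound,
\[
\Pp\big(\mathcal G\cap\{\|G\|_{(s)}^2>C(sd+x+J)\}\big)\le2^{-s}e^{-x}.
\]
Summing over $s$ proves (i). The case $s=1$ with $\uu(A)=0$ proves (ii).
\end{proof}

\subsection{Proofs of the upper bounds}

Lemma 4.4 of MPP states that if $\|Y\|_\op\le\tau/2$ and $\rank S'\le k$, then
\[
\|\ST_\tau(S+Y)-S\|_F^2\le2\|S'-S\|_F^2+36\tau^2k.
\]
Let $S'$ retain the singular values of $S$ that exceed $\tau$. The map $\ST_\tau$ is a proximal map and hence $1$-Lipschitz in the Frobenius norm. So whenever $\|Y_2\|_\op\le\tau/2$,
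\begin{equation}\label{eq:st}
\|\ST_\tau(S+Y_1+Y_2)-S\|_F^2\le2\|Y_1\|_F^2+72\sum_j\big(\sigma_j(S)\wedge\tau\big)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the events of Propositions~\ref{prop:curv} and~\ref{prop:score}(i). Write $Z_TB^{-1}=S+Y$, where $S:=AC_TB^{-1}$ has rank at most $r$ and $Y:=-\varepsilon_TB^{-1}$. Since $\|C_T^{1/2}B^{-1}\|_\op\le1$, we have $\sigma_j(Y)\le\sigma_j(G)/\sqrt T$.

Let $s$ be the number of singular values of $Y$ above $\lambda/2$. Put $Y_1:=\ST_{\lambda/2}(Y)$ and $Y_2:=Y-Y_1$. Then $\|Y_2\|_\op\le\lambda/2$, and for $C_0$ large enough
\[
\|Y_1\|_F^2\le\sum_{j\le s}\sigma_j^2(Y)-\frac{s\lambda^2}4\le C\{(r+s)\gamma+\uu(A)\}-\frac{s\lambda^2}4\le C\{r\gamma+\uu(A)\}.
\]
By \eqref{eq:wnee} and \eqref{eq:st}, $\|\widehat A_{\lambda,\eta}B-S\|_F^2\le C\{r\lambda^2+\uu(A)\}$. Since $S-AB=-\eta AB^{-1}$, this gives \eqref{eq:weighted}. Inequality \eqref{eq:frob} follows from $\|B^{-1}\|_\op^2\le C(L+\gamma)$ and $\|A\|_F^2\le rL^2$.
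\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Put $n:=\log(e\kappa)$, $\sigma_j:=\sigma_j(A)$ and $Y:=\widehat A_{\rm ML}-A=-T^{-1/2}GC_T^{-1/2}$. On the events of Propositions~\ref{prop:curv} and~\ref{prop:score}(ii),
\[
Y^\top Y\preceq Cn\gamma(|A|+\gamma I).
\]
Let $P$ project onto the eigenvectors of $|A|$ with eigenvalue above $\gamma$. Then
\[
\|YP\|_F^2\le2Cn\gamma\sum_{\sigma_j>\gamma}\sigma_j,\qquad\|Y(I-P)\|_\op^2\le2Cn\gamma^2\le\tau^2/4
\]
for $C_0$ large enough. Apply \eqref{eq:st} with $S=A$, and use $(\sigma_j\wedge\tau)^2\le C_0^2n\,\sigma_j(\sigma_j\wedge\gamma)$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $b_1>0$. Let $k:=\lfloor d/2\rfloor$, $m:=d-k$ and $\alpha:=1/20$. For $j\le k$ put $\epsilon_j^2:=\alpha^2b_j(b_j\wedge\frac dT)/d$. Let $\mathsf E:=\diag(\epsilon_j)$ and $\Sigma:=\diag(b_j/2)$. Draw a standard Gaussian $m\times k$ matrix $\Xi$ and set
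\[
A:=\begin{pmatrix}\Sigma&0\\ \Xi\mathsf E&0\end{pmatrix}.
\]
We can write $\Xi\mathsf E=Y\Sigma$ with $\|Y\|_\op\le2\alpha\|\Xi\|_\op/\sqrt d$. Then $A=P\diag(\Sigma,0)P^{-1}$ with $P=\left(\begin{smallmatrix}I&0\\Y&I\end{smallmatrix}\right)$, and $A\in\mathcal A(b)$ whenever $\|Y\|_\op\le1/2$. Since $\E\|\Xi\|_\op\le\sqrt{2d}$, this fails with probability at most $6\alpha$.

The first $k$ coordinates of $X$ are OU processes that do not depend on $\Xi$, and $\epsilon_j^2\,\E V_{jj}\le\alpha^2$. Let $V'$ be the corresponding block of $V$. Given the path, the rows of $\Xi$ are independent Gaussian vectors with covariance $(I+\mathsf EV'\mathsf E)^{-1}\succeq I-\mathsf EV'\mathsf E$. The total posterior variance $v$ of $\Xi\mathsf E$ therefore satisfies
\[
v\ge v_0-m\sum_{j\le k}\epsilon_j^4V_{jj},\qquad v_0:=m\sum_{j\le k}\epsilon_j^2.
\]
By Markov's inequality, $\Pp(v<v_0/2)\le2\alpha^2$.

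A Gaussian vector $Z$ with total variance $v$ satisfies $\E e^{-t|Z-z|^2}\le(1+2tv)^{-1/2}$ for all $z$ and $t>0$. Take $t=1/(\alpha^2v_0)$. On $\{v\ge v_0/2\}$, the posterior probability of $\|\widehat A-A\|_F^2\le\alpha^2v_0$ is then at most $e\alpha$. To conclude, note that $6\alpha+2\alpha^2+e\alpha<1/2$ and $v_0\ge\frac{\alpha^2}6\sum_{j\le d}b_j(b_j\wedge\frac dT)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(i) Let $A_*:=-aI$ and $A_v:=a(2vv^\top-I)$ for unit vectors $v\in\R^2$. Then $\|A_v-A_*\|_F=2a$. These matrices are symmetric and have the same square, so It\^o's formula gives
\[
\frac{d\Pp_{A_v}}{d\Pp_{A_*}}=\exp\big\{aT-a\langle v,X_T\rangle^2\big\}.
\]
By Markov's inequality, $\sqrt a|X_T|\le2e^{aT}$ with $\Pp_{A_*}$-probability at least $3/4$. On this event, a uniform $v$ satisfies $a\langle v,X_T\rangle^2\le1$ with probability at least $e^{-aT}/\pi$. The average of the density over $v$ is then at least $1/(\pi e)$.

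If $\Pp_{A_*}(\|\widehat A-A_*\|_F<a)<1/2$, the claim holds with $A_*$. Otherwise the event $\{\|\widehat A-A_*\|_F<a\}$ has probability at least $1/(4\pi e)>1/35$ under some $\Pp_{A_v}$. On it, $\|\widehat A-A_v\|_F>a$.

(ii) By scaling we may take $T=1$. Let $d=2k$, and consider
\[
dX^{i,j}_t=LX^{i,j-1}_tdt+dW^{i,j}_t,\qquad i=1,2,\quad0\le j<k,\quad X^{i,-1}:=0.
\]
Write $W^i:=W^{i,0}$. As $L\to\infty$, the process $j!L^{-j}X^{i,j}$ converges in $L^2(\Pp\otimes dt)$ to $\xi^{i,j}_t:=\int_0^t(t-s)^jdW^i_s$. For any random coefficients $c_{ij}$, put
\[
Y:=\sum c_{ij}\xi^{i,j},\qquad N:=\sum c_{ij}\int_0^1\xi^{i,j}_t\,dW^1_t.
\]
Since $\|G\|_\op^2\ge(u^\top M\theta^\top)^2/q(\theta)$ for all $\theta\neq0$ and all unit $u$, it suffices to find coefficients for which $N^2>ck^2\int_0^1Y_t^2dt$ with probability at least $c$.

Let $p_k$ be the Legendre polynomial of degree $k$ on $[0,1]$. Its smallest zero satisfies $u_1\le\frac12\wedge Ck^{-2}$ \citep[Section 6.21]{Sze}. Let $g$ be the multiple of $p_k(u)/(u-u_1)$ with $\int_0^1g^2=1$. Orthogonality gives $\int_0^1ug(u)^2du=u_1$. Define the coefficients by
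\[
\sum_jc_{1j}v^j=\int_0^1g(u-v)\,dW^2_u,\qquad\sum_jc_{2j}v^j=-\int_0^1g(s-v)\,dW^1_s.
\]
Then
\[
Y_t=\int_0^1\!\!\int_0^1g(s+u-t)(\mathbf 1_{s<t}-\mathbf 1_{u<t})\,dW^1_s\,dW^2_u,
\]
so $\E Y_t^2\le2\int_0^1vg(v)^2dv=2u_1$. On the other hand, It\^o's isometry gives $\E[N\mid W^2]=-\int_0^1(1-u)g(u)\,dW^2_u$. By Jensen's inequality, $\E N^2\ge(1-u_1)^2\ge1/4$. As $N$ has degree three, \eqref{eq:hyper} and the Paley-Zygmund inequality give $\Pp(N^2\ge1/8)\ge c$. Markov's inequality for $\int_0^1Y_t^2dt$ completes the proof.
\end{proof}

\section{Exact Low-Rank Results in the Symmetric Model}\label{sec:sym}

\subsection{The minimax rate}

Fix $0<a_-<a_+$ and $1\le r\le d-1$. Let $\mathcal A_{\rm sym}$ consist of the symmetric matrices of rank $r$ whose nonzero eigenvalues lie in $[a_-,a_+]$. This is the class in Assumption 5.1 of MPP. In this section, constants may depend on $a_-$ and $a_+$.

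Cointegration spaces can be estimated super-consistently \citep{Joh}, also by eigenanalysis of covariance matrices \citep{ZRY}. Under symmetry the cointegration space determines both the row and the column space of the drift; see \citet{SRD} for estimators under this restriction. The next theorem quantifies the gain. Let $\check A$ be obtained from $\frac12C_T^{-1}$ by setting all eigenvalues below $a_-/2$ to zero.

\begin{theorem}\label{thm:sym}
There is a constant $K$ such that, if $A_0\in\mathcal A_{\rm sym}$ and $T\ge K(d+x)$, then with probability at least $1-5e^{-x}$,
\begin{equation}\label{eq:symup}
\|\check A-A_0\|_F^2\le Cr\Big\{\frac{r+x}T+\frac{(d+x)^2}{T^2}\Big\}.
\end{equation}
Moreover, for all $T>0$,
\[
\mathfrak R(\mathcal A_{\rm sym})\asymp r\wedge\Big(\frac{r^2}T+\frac{rd^2}{T^2}\Big).
\]
\end{theorem}

Thus $rd/T$ is not the optimal rate in this model when $r\ll d\ll T$. For bounded $r$ and $T\ge d^2$, the optimal rate is $1/T$.

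\subsection{Block decomposition and the upper bound}

Choose orthonormal coordinates in which $A_0=\diag(\Lambda,0)$, with $\Lambda$ diagonal of size $r$. Write $C_T=\left(\begin{smallmatrix}S&R\\R^\top&Q\end{smallmatrix}\right)$ accordingly. Lemmas 5.8--5.10 of MPP show that, with probability at least $1-5e^{-x}$,
\[
\|S-\E S\|_\op\le C\Big(\sqrt{\tfrac{r+x}T}+\tfrac{r+x}T\Big),\qquad\|Q^{-1}\|_\op\le C\gamma,\qquad\|RQ^{-1}R^\top\|_\op\le C\gamma.
\]
Direct computation gives $\|\E S-\frac12\Lambda^{-1}\|_\op\le1/(4a_-^2T)$. Put $\epsilon:=\sqrt{(r+x)/T}+\gamma$, which is small when $K$ is large. The Schur complement $S':=S-RQ^{-1}R^\top$ then satisfies $\|\frac12S'^{-1}-\Lambda\|_\op\le C\epsilon$. Moreover, $\|RQ^{-1}\|_\op^2\le\|RQ^{-1}R^\top\|_\op\|Q^{-1}\|_\op\le C\gamma^2$. The formula
\[
C_T^{-1}=\begin{pmatrix}S'^{-1}&-S'^{-1}RQ^{-1}\\-Q^{-1}R^\top S'^{-1}&Q^{-1}+Q^{-1}R^\top S'^{-1}RQ^{-1}\end{pmatrix}
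\]
now gives $\|\frac12C_T^{-1}-A_0\|_\op\le C\epsilon$.

For $K$ large, Weyl's inequality shows that $\check A$ has rank $r$ and that $\|\check A-A_0\|_\op\le2C\epsilon$. Since $\rank(\check A-A_0)\le2r$, this proves \eqref{eq:symup}. Taking $x=3$, and using the estimator $0$ when $T<K(d+3)$, gives the upper bound on $\mathfrak R(\mathcal A_{\rm sym})$.

\subsection{Proof of the lower bound}

We use a volume-ratio form of Fano's inequality, as in \citet{MW}, with a mixture as the reference law, as in \citet{YB}.

\begin{lemma}\label{lem:fano}
Let $m\ge k\ge1$, and let $A_Y$ be a family of drifts indexed continuously by the $Y\in\R^{m\times k}$ with $\|Y\|_\op\le\rho$. Suppose that $\|A_Y-A_{Y'}\|_F\ge\alpha\|Y-Y'\|_F$, and that $\KL(\Pp_{A_Y}\|\mathbb Q)\le K'mk$ for one probability $\mathbb Q$ and all $Y$. Then $\mathfrak R(\{A_Y\})\ge c(K')\alpha^2\rho^2k$.
\end{lemma}

\begin{proof}
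Let $p:=mk$, and let $\pi$ be the uniform law on the index set. A standard Gaussian $m\times k$ matrix has operator norm at most $4\sqrt m$ with probability at least $1/2$. So the index set has volume at least $\frac12(2\pi\rho^2/16m)^{p/2}$. A Frobenius ball of radius $t\rho\sqrt k$ has volume at most $(2\pi et^2\rho^2/m)^{p/2}$, and hence $\pi$-mass at most $(14t)^p$.

For each value of $\widehat A$, the set of $Y$ with $\|\widehat A-A_Y\|_F\le\frac12t\alpha\rho\sqrt k$ lies in such a ball. Compare the joint law of $Y$ and the path with $\pi\otimes\mathbb Q$. For $t<1/14$, the data-processing inequality bounds the joint probability of this event by $(K'p+\log2)/\{p\log(1/(14t))\}$. This is at most $1/2$ when $t$ is small enough.
\end{proof}

\emph{The term $r^2/T$.} If $r\ge2$, let $k=\lfloor r/2\rfloor$, $m=r-k$ and $S_Y=\left(\begin{smallmatrix}0&Y^\top\\Y&0\end{smallmatrix}\right)$. If $r=1$, let $m=k=1$ and $S_Y=Y$. Put
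\[
A_Y:=\diag\Big(\frac{a_-+a_+}2I_r+S_Y,\ 0\Big),\qquad\rho:=\frac{a_+-a_-}2\wedge\sqrt{\frac rT}.
\]
Then $A_Y\in\mathcal A_{\rm sym}$. Let $\mathbb Q$ be the law for $Y=0$. The stable coordinates have covariance at most $I/(2a_-)$, so
\[
\KL(\Pp_{A_Y}\|\mathbb Q)\le\frac{T\|S_Y\|_F^2}{4a_-}\le\frac{mk}{a_-}.
\]
Lemma~\ref{lem:fano} gives $\mathfrak R(\mathcal A_{\rm sym})\ge cr(1\wedge r/T)$. If $r>d/2$, this already proves the theorem, because then $1\wedge d^2/T^2\le2(1\wedge r/T)$.

\emph{The term $rd^2/T^2$.} Let $r\le d/2$, and put $k=r$, $m=d-r$, $a=a_-$ and $\rho=1\wedge d/T$. Let $P_Y$ be the orthogonal projection onto the range of $\binom{I_r}{Y}$, and set $A_Y:=aP_Y\in\mathcal A_{\rm sym}$. The blocks of $P_Y$ satisfy $(P_Y)_{21}=Y(P_Y)_{11}$ and $(P_Y)_{11}=(I+Y^\top Y)^{-1}\succeq I/2$. It follows that $\|Y-Y'\|_F\le4\|P_Y-P_{Y'}\|_F$.

To construct $\mathbb Q$, we pass to the drifts $A'_Y:=a\left(\begin{smallmatrix}I&Y^\top\\0&0\end{smallmatrix}\right)$, which are affine in $Y$. The difference
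\[
A_Y-A_Y'=a\begin{pmatrix}-Y^\top Y\\Y\end{pmatrix}(I+Y^\top Y)^{-1}\begin{pmatrix}I&Y^\top\end{pmatrix}
\]
has Frobenius norm $a\|Y\|_F$ and vanishes on $\ker P_Y$. Under $\Pp_{A_Y}$ the covariance of $P_YX_t$ is at most $I/(2a)$. Hence
\begin{equation}\label{eq:kl1}
\KL(\Pp_{A_Y}\|\Pp_{A'_Y})\le aT\|Y\|_F^2/4\le ard/4.
\end{equation}
Let $\mathbb Q$ be the mixture of the laws $\Pp_{A'_{Y'}}$, where $Y'$ has independent $N(0,\sigma^2)$ entries and $\sigma^2:=\rho^2/m$. The log-likelihood of $A'_{Y'}$ is quadratic in $Y'$, with quadratic part $-\frac{a^2}2\tr(Y'^\top V_{22}Y')$. Here $V_{22}$ is the block of $V$ for the last $m$ coordinates. Centre the Gaussian integral at $Y$ and discard the linear term by Jensen's inequality. This gives, for every path,
\begin{equation}\label{eq:kl2}
\log\frac{d\Pp_{A'_Y}}{d\mathbb Q}\le\frac{\|Y\|_F^2}{2\sigma^2}+\frac r2\log\det(I+a^2\sigma^2V_{22}).
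\end{equation}
The first term is at most $rm/2$.

It remains to bound the mean of the log-determinant under $\Pp_{A_Y}$. Let $\mathcal K$ be the covariance operator of Brownian motion on $L^2[0,T]$, whose eigenvalues are $T^2/\{\pi^2(j-\frac12)^2\}$. The covariance operator of a scalar OU process with rate $a$ is at most $\mathcal K$, because its increments are white noise passed through the contractive causal filter $i\omega/(i\omega+a)$. Each coordinate of $X$ is a combination of such a process and an independent Brownian motion, with squared weights summing to one. So its covariance operator is also at most $\mathcal K$.

Write $V_{22}=\mathcal X\mathcal X^*$ with $\mathcal X:L^2[0,T]\to\R^m$. Then $\E\mathcal X^*\mathcal X\preceq m\mathcal K$, and concavity of the log-determinant gives
\[
\E\log\det(I+a^2\sigma^2V_{22})=\E\log\det(I+a^2\sigma^2\mathcal X^*\mathcal X)\le\log\det(I+a^2\rho^2\mathcal K)=\log\cosh(a\rho T)\le ad.
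\]
Together with \eqref{eq:kl1}, \eqref{eq:kl2} and $d\le2m$, this shows that $\KL(\Pp_{A_Y}\|\mathbb Q)\le Crm$. Lemma~\ref{lem:fano} gives $\mathfrak R(\mathcal A_{\rm sym})\ge cr(1\wedge d^2/T^2)$, which completes the proof of Theorem~\ref{thm:sym}.\qed

\end{document}
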